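\documentclass[11pt,a4paper,oneside]{report}
\usepackage{mathrsfs,amsthm,amssymb,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\DeclareMathOperator{\pol}{Pol}
\DeclareMathOperator{\med}{med}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\sm}{\setminus}
\newcommand{\OO}{\mathscr O}
\newcommand{\Oo}{\mathscr O^{(1)}}
\newcommand{\On}{\mathscr O^{(n)}}
\newcommand{\A}{\mathscr A}
\newcommand{\B}{\mathscr B}
\newcommand{\C}{\mathscr C}
\newcommand{\E}{\mathscr E}
\newcommand{\F}{\mathscr F}
\newcommand{\G}{\mathscr G}
\newcommand{\I}{\mathscr I}
\newcommand{\M}{\mathscr M}
\newcommand{\U}{\mathscr U}
\newcommand{\W}{\mathscr W}
\newcommand{\Z}{\mathscr Z}

\title{Clones on infinite sets: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
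\maketitle

\chapter*{Preface}

M.~Pinsker's thesis \emph{Clones on infinite sets} \cite{Pin04} consists of three
independent chapters, each with a main theorem. The first says that the median
functions generate one another. The second describes the clones above the almost
unary functions. The third lists the maximal clones which contain every permutation
but not every unary function. We prove all three in their original generality, and
no proof relies on a result quoted from elsewhere.

The two classification theorems become substantially simpler. For the medians, short
arguments were already available from the theory of Boolean functions. Ours avoids
their induction on the number of variables and their case analysis, but the gain
there is modest. Each chapter says which ideas are inherited and which steps have
been removed. The side results of the thesis, such as the list of maximal submonoids
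(see also \cite{EMP}), are not treated.

\chapter*{Introduction}

For a set $X$, let $\On$ consist of the functions $X^n\to X$, and put
$\OO=\bigcup_{n\geq1}\On$. A \emph{clone} is a composition-closed subset of $\OO$
containing the projections. It is \emph{maximal} iff it is maximal among the clones
different from $\OO$. We write $\cl{\F}$ for the clone generated by $\F$ and
$\F^{(n)}$ for $\F\cap\On$. See \cite{GP} for a survey.

Given $\G\subseteq\OO^{(k)}$, the functions $f$ satisfying
$f(g_1,\ldots,g_n)\in\G$ for all $g_1,\ldots,g_n\in\G$ form a clone $\pol(\G)$. If
$\G$ is the $k$-ary part of a clone, then $\pol(\G)$ contains that clone, and
substituting projections shows that $\pol(\G)^{(k)}=\G$. In particular this holds for
submonoids $\G$ of $\Oo$. The components of a map $\alpha$ into $X^n$ are written
$\alpha_1,\ldots,\alpha_n$. A \emph{fibre} of a map is the preimage of a point.

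In Chapters 2 and 3, $|X|=\kappa$ is an infinite regular cardinal. Sets of size
$\kappa$ are \emph{large} and sets of lesser size are \emph{small}. Regularity says
that a union of fewer than $\kappa$ small sets is small. A subset of $X$ is
\emph{co-large} or \emph{co-small} iff its complement is large or small,
respectively. The sets
\[
  H^i_c=\{x\in X^n:x_i=c\}\qquad(1\leq i\leq n,\ c\in X)
\]
are called \emph{hyperplanes}. A function $f\in\On$ is \emph{almost unary} iff there
is an index $i$ such that $f[H^i_c]$ is small for every $c$. These functions form a
clone $\U$: if $i$ is such an index for $f$ and $j$ is one for $g_i$, then by
regularity $j$ is one for $f(g_1,\ldots,g_n)$. We have $\Oo\subseteq\U\neq\OO$, as no
binary injection is almost unary.

\chapter{Median functions}

On an interval of a linear order, the ternary median supplies both minimum and
maximum. We use this to compute any median, first on an interval and then everywhere.

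\section{Background and the result}

Let $X$ be linearly ordered. For odd $k$, the function $\med_k$ returns the middle
one of its $k$ arguments after sorting.

\begin{thm}[M.~Pinsker \cite{Pin04,PinA}]\label{thm:med}
If $k,n\geq3$ are odd, then $\med_k\in\cl{\{\med_n\}}$.
\end{thm}

The original proof constructs majority functions of large arity and estimates a
recursively defined sequence of frequencies. That $\med_3$ generates $\med_k$ also
follows from the Boolean results of E.~Post \cite{Pos41} and B.~Monjardet, for which
D.~Loeb \cite{Loe95} gave short proofs by eliminating variables. We use instead the
classical observation that fixing one argument of the median yields lattice
operations, which goes back to G.~Birkhoff and S.~Kiss \cite{BK47}.

\section{The proof of Theorem \ref{thm:med}}

\begin{proof}
We have $\med_3(x,u,v)=\med_n(x,u,\ldots,u,v,\ldots,v)$, with equally many copies of
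$u$ and $v$. So it suffices to generate $\med_k$ from $\med_3$.

The map $x\mapsto x'=\med_3(u,v,x)$ is monotone and therefore commutes with $\med_k$.
Its values lie between $u$ and $v$, where $\med_3(u,\cdot,\cdot)$ and
$\med_3(v,\cdot,\cdot)$ are minimum and maximum, in one order or the other. With $I$
ranging over the subsets of $\{1,\ldots,k\}$ of size $\frac{k+1}2$,
\[
  \med_3(u,v,\med_k(x_1,\ldots,x_k))
  =\max_I\min_{i\in I}x_i'=\min_I\max_{i\in I}x_i' .
\]
Thus the order does not matter, and the left side, as a function of
$u,v,x_1,\ldots,x_k$, lies in $\cl{\{\med_3\}}$. Hence so do
\[
  t_1=x_1,\qquad t_j=\med_3(t_{j-1},x_j,\med_k(x_1,\ldots,x_k))\quad(2\leq j\leq k).
\]
The median of a tuple is one of its entries $x_j$, and then $t_j,\ldots,t_k$ all take
that value. So $t_k=\med_k$.
\end{proof}

\chapter{The clones above the almost unary functions}

We attach a covering number to every function and show that it determines the clone
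which the function generates over $\U$. The interval $[\U,\OO]$ can then be read off.

\section{Background and the result}

Identify $X$ with $\kappa$, so that a subset is small iff it is bounded. For $r\geq2$
let $m^r_2$ return the second of its $r$ arguments after sorting them increasingly,
and set $\M_r=\cl{\U^{(2)}\cup\{m^r_2\}}$. Given an injection $p:X^2\to X\sm\{0\}$,
let $p_\Delta(x,y)$ be $p(x,y)$ if $y<x$, and $0$ otherwise.

\begin{thm}[M.~Pinsker \cite{Pin04,PinB}]\label{thm:chain}
The clones properly containing $\U$ are exactly
\[
  \OO=\M_2\supsetneq\M_3\supsetneq\M_4\supsetneq\cdots,
\]
and their intersection is $\U$. For every $r\geq2$,
\[
  \M_r=\pol(\U^{(r-1)})=\cl{\Oo\cup\{p_\Delta,m^r_2\}}.
\]
\end{thm}

The original proof quasiorders functions by their ``wildness'', replaces them by
monotone functions through a transfinite recursion, and ends with an induction on
arity. It also quotes results of M.~Goldstern and S.~Shelah \cite{GS02} on
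$\pol(\U^{(2)})$. Lemmas \ref{lem:lower} and \ref{lem:upper} replace all of this.

We keep the notion of a weak set from \cite{GS02}. Lemma \ref{lem:gen} combines a
result of M.~Goldstern on $p_\Delta$ with one of M.~Pinsker, both found in
\cite{Pin04}, and Lemma \ref{lem:fibre} is a form of the downward closure observed
there. The induction in Lemma \ref{lem:upper} is the interpolation argument of
K.~Baker and A.~Pixley \cite{BP75}; the thesis has a version for $r=3$. In voting
theory, our covering number is known as the Nakamura number \cite{Nak79}.

\section{The proof of Theorem \ref{thm:chain}}

\subsection{What $\U$ provides}

\begin{lem}\label{lem:gen}
$\U=\cl{\Oo\cup\{p_\Delta\}}$. Consequently
$\M_r=\cl{\U\cup\{m^r_2\}}=\cl{\Oo\cup\{p_\Delta,m^r_2\}}$.
\end{lem}
\begin{proof}
Clearly $p_\Delta\in\U$. Changing $p$ only composes $p_\Delta$ with a unary function,
so we may assume $p(x,y)>x$. (Split $X$ into large sets $P_x$, $x\in X$, and inject
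$\{x\}\times X$ into the part of $P_x$ above $x$.) The term
\[
  q(y,x_1,\ldots,x_n)=p_\Delta(\ldots p_\Delta(p_\Delta(y,x_1),x_2)\ldots,x_n)
\]
is nonzero when all $x_i<y$, and a nonzero value of $q$ determines all its arguments.
For $g\in\On$ let $g^*(y,x)$ be $g(x)$ if all $x_i<y$, and $0$ otherwise. Then $g^*$
is a unary function of $q$, so $g^*\in\cl{\Oo\cup\{p_\Delta\}}$.

If $f\in\U^{(n)}$, there are $k$ and $F\in\Oo$ with $f(x)<F(x_k)$ for all $x$. Now
$f_i(x)=f^*(x_i+1,x)$ equals $f(x)$ if $x_i$ is a largest entry of $x$, and $0$
otherwise. Hence $f(x)={\max}^*(F(x_k),f_1(x),\ldots,f_n(x))$.
\end{proof}

\begin{lem}\label{lem:fibre}
If $f,t\in\On$ and $f$ has small image on every fibre of $t$, then
$f\in\cl{\U\cup\{t\}}$.
\end{lem}
\begin{proof}
Let $u(x,y)$ be $f(x)$ if $t(x)=y$, and $0$ otherwise. The last variable shows that
$u\in\U$, and $f(x)=u(x,t(x))$.
\end{proof}

\subsection{Covering by weak sets}

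Fix $f\in\On$ and put $N=\{1,\ldots,n\}$.

\begin{defn}
A set $S\subseteq N$ is \emph{weak} iff the variables with index in $S$ can be given
fixed values so that $f$ still takes a large set of values.
\end{defn}

\begin{lem}\label{lem:lower}
If $r\geq2$ and $N=S_1\cup\ldots\cup S_r$ with all $S_j$ weak, then
$m^r_2\in\cl{\U\cup\{f\}}$.
\end{lem}
\begin{proof}
For $1\leq j\leq r$ and $\xi\in X$ choose $a(j,\xi)\in X^n$ such that
$f(a(j,\xi))\geq\xi$ and such that its entries indexed by $S_j$ do not depend on
$\xi$. For $y\in X^r$ let $j(y)$ be the position of a smallest entry, and put
\[
  g(y)=a\bigl(j(y),m^r_2(y)\bigr).
\]
Each component $g_i$ is almost unary. Indeed, take $l$ with $i\in S_l$ and fix
$y_l=c$. If $j(y)=l$, then $g_i(y)=a(l,0)_i$. If $j(y)\neq l$, then $m^r_2(y)\leq c$,
which leaves a small set of possibilities for $g(y)$. Therefore
$f\circ g\in\cl{\U\cup\{f\}}$. Since $m^r_2\leq f\circ g$, the function $m^r_2$ is
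bounded on each fibre of $f\circ g$, and Lemma \ref{lem:fibre} applies.
\end{proof}

\begin{lem}\label{lem:upper}
If $r\geq2$ and $N$ is not a union of fewer than $r$ weak sets, then $f\in\M_r$.
\end{lem}
\begin{proof}
By induction on the size of a family $\W$ of weak sets, we find an $n$-ary
$t\in\cl{\{m^r_2\}}$ such that
\[
  t(x)\geq\min_{i\notin S}x_i\qquad\text{for all }S\in\W\text{ and }x\in X^n.
\]
If $|\W|<r$, take $t(x)=x_i$ with $i\notin\bigcup\W$. Otherwise pick distinct
$S_1,\ldots,S_r\in\W$, let $t_j$ work for $\W\sm\{S_j\}$, and set
$t=m^r_2(t_1,\ldots,t_r)$. Each required inequality holds for all but at most one of
the $t_j$, and hence for $t$.

Take for $\W$ the family of all weak sets. If $t(x)=c$, then $S=\{i:x_i\leq c\}$ is
not weak, by the displayed inequality. So the fibre of $t$ over $c$ is covered by the
sets obtained by fixing the variables of a non-weak set at values $\leq c$. There are
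fewer than $\kappa$ of these, and $f$ has small image on each. By Lemma
\ref{lem:fibre}, $f\in\M_r$.
\end{proof}

\subsection{The interval}

\begin{proof}[Proof of Theorem \ref{thm:chain}]
The set $N$ is never weak, so $\M_2=\OO$ by Lemma \ref{lem:upper}. If $f\notin\U$,
then all singletons are weak, and there is a least number $\nu(f)\geq2$ of weak sets
covering $N$. The last two lemmas give
\[
  \cl{\U\cup\{f\}}=\M_{\nu(f)} .
\]
As $m^r_2\notin\U$, we may apply Lemma \ref{lem:lower} to $m^r_2$ and its $r$
singletons, one of them listed twice. This gives $\M_{r+1}\subseteq\M_r$. Hence a
clone $\C\supsetneq\U$ equals $\M_r$, where $r$ is the least value of $\nu$ on
$\C\sm\U$.

Among any $r$ functions in $\U^{(r-1)}$, two are bounded in terms of the same
variable, and then so is the second smallest of all $r$. Thus
$\M_r\subseteq\pol(\U^{(r-1)})$, and the $(r-1)$-ary part of both clones is
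$\U^{(r-1)}$. This shows $\bigcap_r\M_r=\U$. For $r\geq3$ it also shows that neither
clone contains $m^{r-1}_2$. So the chain is strict, and $\pol(\U^{(r-1)})$, being a
member of it, is $\M_r$.
\end{proof}

\chapter{Maximal clones above the permutations}

We follow the ranges of the unary functions in a clone which escapes every clone on
the list, and find that it must contain $\Oo$ or lie in $\U$. All the infinite
combinatorics needed is contained in one selection lemma.

\section{Background and the result}

\begin{thm}[L.~Heindorf \cite{Hei02} for $\kappa=\aleph_0$, M.~Pinsker
\cite{Pin04,PinC}]\label{thm:max}
Let $|X|=\kappa$ be infinite and regular. The maximal clones which contain every
permutation but not all of $\Oo$ are precisely the clones $\pol(\G)$, where $\G$ is
one of the monoids
\begin{align*}
 \A&=\{f\in\Oo: f\text{ has fewer than $\kappa$ large fibres}\},\\
 \B&=\{f\in\Oo: f\text{ has no large fibre}\},\\
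 \E&=\{f\in\Oo: f[X]\text{ is co-small}\},\\
 \F&=\E\cup\{f\in\Oo: f\text{ is constant}\},\\
 \G_\lambda&=\{f\in\Oo: |X\sm f[X\sm A]|\geq\lambda
     \text{ for all $A\subseteq X$ of size }\lambda\},
\end{align*}
with $\lambda$ a cardinal, $1\leq\lambda\leq\kappa$.
\end{thm}

These sets are indeed monoids. If the fibre of $f\circ g$ over $y$ is large, then
either $f^{-1}[y]$ is large or $y=f(z)$ with $g^{-1}[z]$ large; this settles $\A$ and
$\B$. For $\E$ and $\F$ use $X\sm f[g[X]]\subseteq(X\sm f[X])\cup f[X\sm g[X]]$.
Finally, $\G_\lambda$ consists of the maps which send every set omitting at least
$\lambda$ points to another such set. Each of the monoids contains the permutations
and differs from $\Oo$. So each listed clone contains the permutations and not $\Oo$.

The order in which we use the monoids is that of \cite{Hei02,Pin04,PinC}. From these
sources we also take generous functions, the composite $g\circ\tau\circ g$ in Lemma
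\ref{lem:AB}, the ideas of Lemmas \ref{lem:G} and \ref{lem:EF}, and the auxiliary
functions for $\B$, $\E$ and $\G_\lambda$ in Proposition \ref{prop:max}.

The main saving is Lemma \ref{lem:gav}, which extends a criterion of G.~Gavrilov
\cite{Gav65}. The thesis reaches it through seven intermediate lemmas. We aim at the
same injection and the same functions with a large fibre, but get them by asking only
whether some hyperplane has small image. Next, Lemma \ref{lem:AB} treats $\A$ and
$\B$ together, without induction on arity, and Lemma \ref{lem:avail} replaces the
analysis of semigroups of generous functions. Finally, we prove the maximality of
$\pol(\A)$ and $\pol(\F)$, for which \cite{Pin04,PinC} refer to I.~Rosenberg
\cite{Ros74}. The argument for $\pol(\F)$ extends functions from a co-large set, a
theme of \cite{PinD}.

\subsection{Notation}

A \emph{moiety} is a large and co-large subset of $X$. A map on $X$ is
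\emph{generous} iff its nonempty fibres are large, and $\I_0$ is the set of generous
surjections $X\to X$. If $\alpha$ is generous, so is every composite
$\varphi\circ\alpha$. Every nonempty subset of $X^n$ is the range of a generous map.
We shall often use the following evident facts.
\begin{itemize}
\item[(P)] Every bijection between two moieties extends to a permutation of $X$.
\item[(I)] Every map from a co-large subset of $X$ into $X$ extends to a member
of $\I_0$.
\end{itemize}

\section{The proof of Theorem \ref{thm:max}}

Throughout, $\C$ is a clone containing all permutations.

\subsection{Two tools}

\begin{defn}
A subset of $X$ is \emph{available} iff it is the range of a generous unary function
in $\C$.
\end{defn}

\begin{lem}\label{lem:avail}
Every generous unary function with available range lies in $\C$. If $f\in\C^{(n)}$
and all $n$ coordinate projections of $\Gamma\subseteq X^n$ are available, then
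$f[\Gamma]$ is available.
\end{lem}
\begin{proof}
Two generous functions with the same range differ by a permutation of the domain. For
the second assertion take a generous $\alpha$ with range $\Gamma$. Its components lie
in $\C$ by the first assertion, and so does the generous function $f\circ\alpha$.
\end{proof}

In particular, if $X$ is available, then $\I_0\subseteq\C$. By (I), any image of a
co-large available set is then available.

\begin{lem}\label{lem:select}
Let $\Z$ be a nonempty family of at most $\kappa$ large subsets of $X^n$. Let
$\varphi_1,\ldots,\varphi_m:X^n\to X$, $m\geq1$, be maps whose restrictions to each
$Z\in\Z$ have small fibres. Then there is $Y\subseteq\bigcup\Z$ which meets every
$Z\in\Z$ in a large set and which every $\varphi_i$ maps injectively onto a moiety.
\end{lem}
\begin{proof}
List $\Z\times\{0,1\}$ as $(Z_\xi,\varepsilon_\xi)_{\xi<\kappa}$, with each pair
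occurring $\kappa$ times. Recursively choose $y_\xi\in Z_\xi$ such that
$\varphi_i(y_\xi)\neq\varphi_i(y_\eta)$ for all $i$ and all $\eta<\xi$; this excludes
only a small part of $Z_\xi$. Put $Y=\{y_\xi:\varepsilon_\xi=0\}$. The remaining
$y_\xi$ show that each $\varphi_i[Y]$ is co-large.
\end{proof}

\subsection{Making sets available}

\begin{lem}\label{lem:AB}
If $\C$ lies in neither $\pol(\A)$ nor $\pol(\B)$, then some large set is available.
\end{lem}
\begin{proof}
Take $f\in\C$ and $\beta_i\in\B$ such that $f\circ\beta$ has a large fibre $Z$. Apply
Lemma \ref{lem:select} to $\{Z\}$, the identity and the $\beta_i$. By (P), we obtain
a moiety inside $Z$ on which each $\beta_i$ agrees with a permutation. Substituting
these permutations into $f$ gives a member of $\C$ which is constant on a moiety. By
(P) again, every constant map on any moiety extends to a member of $\C$.

Next take $f\in\C$ and $\alpha_i\in\A$ such that $f\circ\alpha$ has $\kappa$ large
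fibres. For each $i$, partition $X$ into the large fibres of $\alpha_i$ and the
remainder. The common refinement of these partitions has fewer than $\kappa$ blocks,
and on each block each $\alpha_i$ is constant or has small fibres. By regularity,
each large fibre of $f\circ\alpha$ meets some block in a large set, and one block $P$
serves for $\kappa$ of these fibres. Apply Lemma \ref{lem:select} to these $\kappa$
intersections, the identity and those $\alpha_i$ which are not constant on $P$. On
the resulting moiety each $\alpha_i$ agrees with some $\gamma_i\in\C$, by (P) or by
the first paragraph. So $g=f\circ\gamma\in\C$ has $\kappa$ large fibres.

Let $D$ be a moiety of points whose fibres under $g$ are large, and let $T$ consist
of one point from each nonempty fibre of $g$. Then $T$ is a moiety too, so
$\tau[D]=T$ for some permutation $\tau$. Each $y\in g[X]$ equals $g(\tau(d))$ for
some $d\in D$, and the fibre of $g\circ\tau\circ g$ over $y$ contains $g^{-1}[d]$.
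Hence $g\circ\tau\circ g$ is generous, and its range is the large set $g[X]$.
\end{proof}

\begin{lem}\label{lem:G}
If some large set is available and $\C$ lies in no $\pol(\G_\lambda)$, then $X$ is
available.
\end{lem}
\begin{proof}
Let $\lambda$ be the least number of points omitted by a large available set. Using
permutations, we see that every large set omitting exactly $\lambda$ points is
available. Suppose $\lambda>0$. Take $f\in\C^{(n)}$, $\alpha_i\in\G_\lambda$ and a set
$A$ of size $\lambda$ such that $f[\alpha[X\sm A]]$ omits fewer than $\lambda$ points.
Each $\alpha_i[X\sm A]$ omits at least $\lambda$ points, so it lies in a large set
$R_i$ omitting exactly $\lambda$. By Lemma \ref{lem:avail},
$f[R_1\times\cdots\times R_n]$ is available. It omits fewer than $\lambda$ points and
is therefore large, a contradiction.
\end{proof}

\begin{lem}\label{lem:EF}
If $X$ is available and $\C$ lies in neither $\pol(\E)$ nor $\pol(\F)$, then some
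co-large set with at least two elements is available.
\end{lem}
\begin{proof}
Take $f\in\C$ and $\alpha_i\in\E$ with $f\circ\alpha\notin\E$. Adding a small set of
tuples to $\alpha[X]$, we obtain a set $\Gamma$ all of whose projections are $X$.
Then $f[\Gamma]$ is available and still co-large. Hence all singletons are available.

Now take $f\in\C$ and $\alpha_i\in\F$ with $f\circ\alpha\notin\F$, and enlarge
$\alpha[X]$ in the same way, but keep the constant coordinates constant. Each
projection of the resulting set $\Gamma$ is $X$ or a singleton. So $f[\Gamma]$ is
available, and it is co-large with at least two elements.
\end{proof}

\subsection{Obtaining all unary functions}

\begin{lem}\label{lem:gav}
Suppose that $X$ and some co-large set with at least two elements are available. If
$\C\nsubseteq\U$, then $\Oo\subseteq\C$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:avail} and the remark after it, $\C$ contains $\I_0$ and all
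generous two-valued functions. Take $f\in\C^{(n)}\sm\U$ and call a hyperplane $H$
\emph{wide} iff $f[H]$ is large. For each $i$, some $H^i_c$ is wide. Every wide
hyperplane has a large subset on which $f$ is injective. Applied to these subsets and
$f$, Lemma \ref{lem:select} gives a set $\Gamma\subseteq X^n$ which meets every wide
hyperplane in a large set and which $f$ maps injectively onto a moiety.

Let $\alpha:X\to\Gamma$ be a bijection. Then $f\circ\alpha$ is injective with
co-large range, so by (I) every unary function has the form $s\circ f\circ\alpha$
with $s\in\I_0$. It remains to show that all $\alpha_i$ lie in $\C$. Note that
$\alpha_i^{-1}[c]$ is large whenever $H^i_c$ is wide.

\emph{Case 1. All hyperplanes are wide.} Then every $\alpha_i$ lies in
$\I_0\subseteq\C$.

\emph{Case 2. Some $H^j_b$ is not wide.} Each $\alpha_i$ has a large fibre, so it
suffices to show that $\C$ contains every $w\in\Oo$ which is constant on a moiety
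$Z$. Choose $c$ such that $H^j_c$ is wide. Let $\beta:X\to X^n$ map $Z$ onto $H^j_b$
with large fibres, and map $X\sm Z$ injectively into
\[
  \{x\in\Gamma\cap H^j_c: f(x)\notin f[H^j_b]\}.
\]
This set is large, because $f$ is injective on $\Gamma$ and $f[H^j_b]$ is small. The
component $\beta_j$ is generous with range $\{b,c\}$, and all other components lie in
$\I_0$. Thus $v=f\circ\beta\in\C$. The range of $v$ lies in the co-large set
$f[\Gamma]\cup f[H^j_b]$, and distinct points have the same image under $v$ only if
both lie in $Z$. By (I), $w=s\circ v$ for some $s\in\I_0$.
\end{proof}

\subsection{The listed clones are maximal}

\begin{prop}\label{prop:max}
If $\G$ is one of the monoids of Theorem \ref{thm:max} and $\C\supsetneq\pol(\G)$,
then $\C=\OO$.
\end{prop}
\begin{proof}
Substituting suitable members of $\G$ into a function from $\C\sm\pol(\G)$, we find a
unary $h\in\C\sm\G$. Let $f\in\On$ be arbitrary.

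\emph{The case $\G=\A$.} Every injection $j:X^n\to X$ lies in $\pol(\A)$, since a
large fibre of $j\circ\alpha$ is an intersection of large fibres, one of each
$\alpha_i$. Choose an injection $e\in\Oo$ such that all the sets $h^{-1}[e(y)]$ are
large, and a left inverse $r$ of $e$ which is constant outside $e[X]$. Then $r\in\A$.
There is an injection $j:X^n\to X$ with $h\circ j=e\circ f$, so
$f=r\circ h\circ j\in\C$.

\emph{The cases $\G=\B$ and $\G=\E$.} Here $\C$ contains a constant $c$. For $\B$,
apply $h$ after an injection into one of its large fibres. For $\E$, follow $h$ by a
member of $\I_0$ which is constant on $h[X]$. Let $\tilde f(y,x)$ be $f(x)$ if $y=c$,
and $y$ otherwise. For unary $\beta,\alpha_1,\ldots,\alpha_n$, the function
$\tilde f(\beta,\alpha_1,\ldots,\alpha_n)$ agrees with $\beta$ outside
$\beta^{-1}[c]$, so it lies in $\G$ whenever $\beta$ does. Thus
$\tilde f\in\pol(\G)$, and $f(x)=\tilde f(c,x)$ shows $f\in\C$.

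\emph{The case $\G=\G_\lambda$.} Take $A$ of size $\lambda$ such that $R=h[X\sm A]$
omits fewer than $\lambda$ points. Let $g:X^2\to X$ map $R^2$ bijectively onto $X$
and be constant elsewhere. If $\alpha,\beta\in\G_\lambda$ and $|B|=\lambda$, then
$\alpha[X\sm B]$ omits some $c\in R$, so $g(\alpha,\beta)[X\sm B]$ contains at most
one point of the large set $g[\{c\}\times R]$. Hence $g\in\pol(\G_\lambda)$. We can
write $f=g(h\circ f_1,h\circ f_2)$ with $f_1,f_2:X^n\to X\sm A$. These two functions
omit at least $\lambda$ values and so lie in $\pol(\G_\lambda)$. Thus $f\in\C$.

\emph{The case $\G=\F$.} Fix a moiety $Y$ and bijections $e:X\to Y$ and
$r:X\sm Y\to X$. Define $\tilde f$ on $Y^n$ by
$\tilde f(e(x_1),\ldots,e(x_n))=f(x)$. Elsewhere put $\tilde f(y)=r(y_i)$, where $i$
is least with $y_i\notin Y$. Let $\alpha_1,\ldots,\alpha_n\in\F$. If all of them are
constants in $Y$, then $\tilde f\circ\alpha$ is constant. Otherwise let $\alpha_i$ be
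the first which is not. If it is a constant outside $Y$, then $\tilde f\circ\alpha$
is again constant. If it lies in $\E$, then the range of $\tilde f\circ\alpha$
contains the co-small set $r[\alpha_i[X]\sm Y]$. So $\tilde f\in\pol(\F)$.

As $f$ was arbitrary, $\cl{\C\cup\{e\}}=\OO$, and in particular $\C\nsubseteq\U$.
Since $\I_0\subseteq\F$, the set $X$ is available. Hence so is $h[X]$, which is
co-large with at least two elements. Lemma \ref{lem:gav} gives $e\in\C$, so
$\C=\OO$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:max}]
The listed clones are maximal by Proposition \ref{prop:max}. Conversely, let $\C$ be
a maximal clone containing the permutations but not $\Oo$. Then $\C\nsubseteq\U$, for
otherwise maximality would give $\C=\U\supseteq\Oo$. If $\C$ lay in none of the
listed clones, Lemmas \ref{lem:AB}, \ref{lem:G}, \ref{lem:EF} and \ref{lem:gav},
applied in turn, would give $\Oo\subseteq\C$. So $\C$ lies in one of them, and by
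maximality equals it.
\end{proof}

\end{document}
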